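# Homogenization of stochastic conservation laws with general noise and ill-prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frid, Karlsen and Marroquin homogenized two stochastic conservation laws, with well-prepared data and with noise chosen so that explicit solutions exist. We prove a homogenization theorem for general oscillating fluxes that covers both models. For both, we remove the preparation of the data under a nonlinearity condition that is sharp in periodic media. In periodic media we also allow arbitrary oscillating Lipschitz noise, including for a resonant stiff force.

## 1. Introduction and results

### 1.1. Previous work

We study the limit $\varepsilon\to0$ of
$$du^\varepsilon+\operatorname{div}A(\tfrac x\varepsilon,u^\varepsilon)\,dt=r(\tfrac x\varepsilon,u^\varepsilon)\,dt+\sigma(\tfrac x\varepsilon,u^\varepsilon)\cdot dW,\qquad u^\varepsilon(0,x)=U_0(x,\tfrac x\varepsilon)\tag{1}$$
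on $\mathbb R^d$. There are two classical models:

- *nonlinear transport*: $A=a(y)f(u)$ with $\operatorname{div}a=0$;
- *stiff force*: $A=f(u)-V(y_1)e_1$.

The best results with noise known to us are Theorems 1.1 and 1.2 of Frid, Karlsen and Marroquin [FKM]. They treat these two models under the following restrictions.

- The data are *well prepared*: $U_0(x,\cdot)$ solves the stationary cell problem.
- The noise is $\kappa\sigma(u)\circ dW$ with $\sigma\ge\delta_0>0$ for transport. It is exactly $\kappa f_1'(u)^{-1}\circ dW$ for the stiff force.
- The medium is almost periodic, up to a perturbation whose modulus has mean zero.
- The flux satisfies $|\{f'=0\}|=0$ for transport, and $f_1'\ge\delta_0$, $f_j'\ge0$ for the stiff force.

Without noise, prepared data were treated in [E1, ES, AF, AFS], and for general periodic fluxes by Dalibard [D1]. Remark 3 of [D1] records the conjecture that a sufficiently nonlinear flux prepares the data by itself. Results in that direction concern homogeneous fluxes [EE, CF, P2], one-dimensional periodic forcing [E2, TT, AS], or equations with viscosity [D2].

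### 1.2. Setting

A *medium* consists of a compact metric space $Y$, a continuous action $(y,z)\mapsto y+z$ of $\mathbb R^d$, an invariant probability $\mu$, and a point $y_0$ such that
$$h(x/\varepsilon):=h(y_0+x/\varepsilon)\overset{*}{\rightharpoonup}\int_Yh\,d\mu\quad\text{in }L^\infty(\mathbb R^d),\qquad h\in C(Y).\tag{2}$$
Every separable algebra with mean value has this form [AFS]. If $\mu$ is ergodic, (2) holds for $\mu$-a.e. $y_0$. The medium is *periodic* if $Y=\mathbb T^{d'}$, $d'\le d$, and $z$ acts through its first $d'$ coordinates. Derivatives on $Y$ are taken along the action.

The process $W$ is a sequence of independent Brownian motions on a stochastic basis satisfying the usual conditions, and $\sigma$ takes values in $\ell^2$. The functions $A$, $A_u$, $D:=\operatorname{div}_yA$, $r$ and $\sigma$ are continuous on $Y\times\mathbb R$. Evaluating them at $(y+z,u)$, we assume, uniformly in $y$:

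- $r$ and $\sigma$ are Lipschitz in $(z,u)$;
- $A$, $A_u$ and $D$ are locally Lipschitz in $(z,u)$;
- $A_u$ is bounded, and is Lipschitz in $z$ uniformly in $u$.

The datum $U_0\in L^\infty(\mathbb R^d;C(Y))$ is deterministic. A function is *nowhere affine* if it is affine on no nontrivial interval.

Let $S_\tau$ be the semigroup on $L^\infty(Y)$ of the cell equation
$$\partial_\tau v+\operatorname{div}_yA(y,v)=0.$$
That is, for a.e. $y$, the function $(\tau,z)\mapsto (S_\tau v)(y+z)$ is the Kruzhkov solution with datum $v(y+z)$. The semigroup is order preserving, and is continuous and contractive in $L^1(Y)$. Its fixed points are called *equilibria*.

Fix a sub-$\sigma$-algebra $\mathcal I$ of the Borel sets of $Y$, with conditional expectation $Ph(y)=\int h\,d\mu_y$. It describes the quantities conserved by the cell equation.

**(H1)** There is a Borel function $k(y,p)$, nondecreasing in $p$, with $|k|\le C(1+|p|)$ and $k\to\pm\infty$ uniformly as $p\to\pm\infty$. Each $k(\cdot,p)$ is an equilibrium and $Pk(\cdot,p)=p$. If the medium is not periodic, $k$ is continuous. Every equilibrium $v$ equals $k(\cdot,Pv)$.

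Call $h\in L^\infty(\mathbb R^d)$ a *first integral with class* $\hat h\in L^\infty(Y,\mathcal I)$ if:

- $A_u(z,\xi)\cdot\nabla h=0$ in $\mathcal D'(\mathbb R^d)$ for every $\xi$;
- there are $h_n\in C(Y)$ with $h_n\to\hat h$ in $L^1(Y)$ and $\limsup_{R\to\infty}R^{-d}\int_{|z|<R}|h-h_n|\,dz\to0$.

**(H2)** The classes of nonnegative first integrals are dense in the nonnegative cone of $L^2(Y,\mathcal I)$.

Hypothesis (H2) is automatic when $\mathcal I$ is trivial. We say that $v\in L^\infty(Y)$ *relaxes* if $S_\tau v\to k(\cdot,Pv)$ in $L^1(Y)$ as $\tau\to\infty$.

For $G=A,r,\sigma$, put
$$\bar G(y,p)=\int_YG(y',k(y',p))\,\mu_y(dy').$$
For a.e. $y$ these functions are Lipschitz in $p$, because $\int|k(\cdot,p)-k(\cdot,p')|\,d\mu_y=|p-p'|$. The effective problem, in which $y$ is a parameter, is
$$d\bar u+\operatorname{div}_x\bar A(y,\bar u)\,dt=\bar r(\bar u)\,dt+\bar\sigma(\bar u)\cdot dW,\qquad \bar u(0,x,y)=PU_0(x,\cdot)(y).\tag{3}$$
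Its entropy solution is specified in Section 3. In both cases below, $\bar r$ and $\bar\sigma$ do not depend on $y$. We let $\psi_\alpha$ solve
$$d\psi_\alpha=\bar r(\psi_\alpha)\,dt+\bar\sigma(\psi_\alpha)\cdot dW,\qquad\psi_\alpha(0)=\alpha.\tag{4}$$

**(N1) Tangent noise, any medium.** The functions $\bar r,\bar\sigma$ are independent of $y$, and $k(x/\varepsilon,\psi_\alpha(t))$ is an entropy solution of the equation in (1) for all $\alpha$ and $\varepsilon$.

**(N2) Any noise, periodic medium.** The medium is periodic, $\mathcal I$ is trivial, and:

- every $v\in L^\infty(Y)$ relaxes;
- for a.e. $y$ and every $\zeta\in\mathbb R^{d'}\setminus\{0\}$, the function $\sum_{j\le d'}\zeta_jA_j(y,\cdot)$ is nowhere affine;
- for some $p_0$, the function $k$ is $C^1$ on $\{|p|\ge p_0\}$, with $0<c\le k_p\le C$ there.

Note that (N2) places no condition on $r$ or $\sigma$.

### 1.3. Results

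Fix $T,R>0$ and put $\mathcal O=\Omega\times(0,T)\times\{|x|<R\}$.

**Theorem 1.** *Assume (H1), (H2), and either (N1) or (N2). Suppose that $U_0(x,\cdot)$ relaxes for a.e. $x$. Let $\bar u$ solve (3) and put $U=k(y,\bar u)$. Then, for all $1\le q<\infty$ and $\Psi\in L^q(\mathcal O;C(Y))$,*
$$\|u^\varepsilon-\Psi(\omega,t,x,x/\varepsilon)\|_{L^q(\mathcal O)}\longrightarrow\|U-\Psi\|_{L^q(\mathcal O\times Y)},\tag{5}$$
*and $u^\varepsilon\rightharpoonup\int_Y\bar u\,d\mu$ in $L^q(\mathcal O)$. If $\mathcal I$ is trivial, then*
$$u^\varepsilon-k(x/\varepsilon,\bar u)\to0\quad\text{in }L^q(\mathcal O).\tag{6}$$

Statement (5) is strong two-scale convergence. It gives the corrector $U(t,x,x/\varepsilon)$ whenever that expression can be approximated by functions $\Psi$, as it can under the extra hypothesis in [FKM, Theorem 1.1].

**Theorem 2 (transport).** *Let $A=a(y)f(u)$, where $a\in C(Y)^d$ is Lipschitz along the action, $\operatorname{div}a=0$, $f\in C^2$, and $f'$ is bounded. Let $r(u)$ and $\sigma(u)$ be any Lipschitz functions. Let $\mathcal I$ be the invariant $\sigma$-algebra of the flow of $a$ on $Y$, and assume (H2). Then (5) holds, with*
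$$dU+\operatorname{div}_x\big(Pa(y)f(U)\big)dt=r(U)\,dt+\sigma(U)\cdot dW,\qquad U(0)=PU_0,$$
*in each of the following cases:*

*(a) $f$ is nowhere affine and $U_0$ is arbitrary;*

*(b) $f$ is arbitrary and $U_0=PU_0$.*

*Hypothesis (H2) holds in periodic media, for $\mu$-a.e. $y_0$ when $\mu$ is ergodic, and under the density hypothesis of [FKM, Theorem 1.1].*

For the stiff force, let $Y$ be an ergodic one-dimensional medium on which $z$ acts through $z_1$. Let $V,V'\in C(Y)$ with $V''$ bounded, and let $f\in C^2$ with $f'$ bounded. When $f_1'\ge\delta_0>0$, put
$$g=f_1^{-1},\qquad \bar g(s)=\int_Yg(s+V)\,d\mu,\qquad\bar f_1=\bar g^{-1},\qquad k(y,p)=g(\bar f_1(p)+V(y)).$$

**Theorem 3 (stiff force).** *With $\mathcal I$ trivial, (5) and (6) hold for every $U_0$ in each of the following cases.*

*(a) $f_1'\ge\delta_0$, $\bar f_1$ is nowhere affine, and the noise is $\kappa f_1'(u)^{-1}\circ dW$ with $f_1'',f_1'''$ bounded. For prepared data, the condition on $\bar f_1$ is not needed.*

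*(b) $Y=\mathbb T$, $f_1'\ge\delta_0$, both $f_1$ and $\bar f_1$ are nowhere affine (for instance $f_1''>0$), and $r(y,u)$, $\sigma(y,u)$ are arbitrary.*

*(c) $Y=\mathbb T$, $f_1$ and $V$ are smooth, $f_1''>0$, $f_1'$ vanishes somewhere, $V$ has a single minimum point, and $r(y,u)$, $\sigma(y,u)$ are arbitrary. Here $k$, described in Section 7, contains stationary shocks.*

Theorems 2(b) and 3(a) recover the two theorems of [FKM], where we read "smooth" as including bounds on $V'$ and $V''$. To our knowledge, Theorem 2(a) is new even for periodic $a$ and no noise, when $d\ge2$.

General noise produces a drift that is absent in [FKM]. A Stratonovich term $\sigma\circ dW$ gives the effective drift $\frac12\overline{\sigma\cdot\sigma_u}$, which need not equal $\frac12\bar\sigma\cdot\bar\sigma'$. For example, take $V=0$ and noise $\cos(2\pi x_1/\varepsilon)\sin u\circ dW$ in Theorem 3(b). The limit is the deterministic equation $\bar u_t+\operatorname{div}f(\bar u)=\frac18\sin2\bar u$.

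**Proposition 4 (sharpness).** *Take $r=\sigma=0$. In either situation below, (5) fails for some $U_0\in C(Y)$:*

*(i) transport on $Y=\mathbb T^d$, with $a\not\equiv0$ and $f$ affine on an interval;*

*(ii) the stiff force on $Y=\mathbb T$, with $f_1'\ge\delta_0$ and $\bar f_1$ affine on an interval.*

We do not treat non-tangent noise in nonperiodic media, and we do not characterize relaxation for every flux.

**Method.** Two-scale Young measures come from [E1, ES], and comparison with special stochastic solutions comes from [FKM]. Under (N2) our special solutions are not explicit. Moreover, averaging the usual entropy inequalities gives an Itô term that is in general too large: when $k=p$, it gives $\overline{|\sigma|^2}$ instead of $|\bar\sigma|^2$. We therefore identify the limit through Kato inequalities, which contain no Itô term. Proposition 6 shows that these determine the limit.

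## 2. Preliminaries

### 2.1. Entropy and Kato inequalities

For a function $G(y,u)$, write
$$[G]_+(y,u,c)=G(y,u\vee c)-G(y,c),\qquad[G]_-(y,u,c)=G(y,c)-G(y,u\wedge c).$$
Thus $[\mathrm{id}]_\pm=(u-c)_\pm$. An *entropy triple* is
$$(\eta,Q,e)(y,u)=\int\Big((u-c)_\pm,\ [A]_\pm(y,u,c),\ \pm\mathbf 1_{\pm(u-c)>0}D(y,c)\Big)\vartheta(c)\,dc,$$
where $0\le\vartheta\in C_c^\infty(\mathbb R)$. Put $w(x)=(1+|x|^2)^{-d}$.

We use the following from [FKM, Section 5, Theorem 5.1], after moving $\operatorname{div}A(\cdot,0)$ to the source term. For fixed $\varepsilon$ and bounded data, (1) has a unique kinetic, equivalently entropy, solution. It has continuous paths in each $L^q(w\,dx)$ and is the strong limit of the viscous approximations. The solution and its kinetic measure have finite weighted moments of all orders. It satisfies
$$d\eta(u)+\big(\operatorname{div}_xQ(\tfrac x\varepsilon,u)+\varepsilon^{-1}e(\tfrac x\varepsilon,u)\big)dt\le\big(\eta'r+\tfrac12\eta''|\sigma|^2\big)dt+\eta'\sigma\cdot dW.\tag{7}$$
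Such inequalities are understood almost surely against each $0\le\phi\in C_c^\infty([0,T)\times\mathbb R^d)$, with the initial term included.

Two solutions $u,v$ satisfy the Kato inequality
$$d(u-v)_\pm+\operatorname{div}_x[A]_\pm\,dt\le[r]_\pm\,dt+[\sigma]_\pm\cdot dW,\tag{8}$$
with the brackets evaluated at $(x/\varepsilon,u,v)$. This is [FKM, Proposition 6.1], whose proof does not need its assumption $\operatorname{div}_xA=0$. Indeed, apply Itô's formula to $\eta_\delta(u-v)$ for two viscous solutions, where $\eta_\delta$ mollifies $(\cdot)_\pm$. The errors are bounded by $C\eta_\delta''\,(|u-v||\nabla(u-v)|+|u-v|^2)$ and vanish as $\delta\to0$. Then let the viscosity vanish.

Testing (8) with $w$ and using Gronwall's lemma gives the comparison principle.

We may also test (8) with $\phi(t,x)h(x/\varepsilon)$, where $h\ge0$ is a first integral. To see this, use mollifications $h^\delta$ of $h$. The additional term is bounded by
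$$\varepsilon^{-1}\iint\phi\int_{u\wedge v}^{u\vee v}\big|A_u(\cdot,\xi)\cdot\nabla h^\delta\big|(x/\varepsilon)\,d\xi\,dx\,dt.$$
By the commutator lemma [DL, Lemma II.1], $A_u(\cdot,\xi)\cdot\nabla h^\delta\to0$ in $L^1_{\rm loc}$ for each $\xi$. This commutator is uniformly bounded, because $A_u$ is Lipschitz in $z$. So the term vanishes as $\delta\to0$ with $\varepsilon$ fixed.

### 2.2. Two-scale Young measures

Suppose $u^\varepsilon$ is bounded in $L^q(\mathcal O)$ for all $q$ and $R$. Along a subsequence, $(y_0+x/\varepsilon,u^\varepsilon)$ generates a Young measure on $Y\times\mathbb R$, indexed by $(\omega,t,x)$. By (2) it has the form $\mu(dy)\nu_{t,x,y}(d\lambda)$. Thus
$$\Psi(\omega,t,x,x/\varepsilon,u^\varepsilon)\rightharpoonup\int_Y\langle\nu_{t,x,y},\Psi\rangle\,d\mu$$
for Carathéodory functions $\Psi$, provided the left side is uniformly integrable. If $u^\varepsilon$ is predictable, so is $\nu$. The Itô integral is a bounded linear map on predictable $L^2$ processes, hence weakly continuous. So inequalities such as (8) pass to the limit weakly in $L^2(\Omega)$.

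By approximation, $\Psi$ may contain a first integral $h(x/\varepsilon)$ as a factor, which becomes $\hat h(y)$ in the limit.

It may also depend in a Lipschitz way on $k(x/\varepsilon,\pi)$, where $\pi(\omega,t,x)$ has all moments. This needs comment only when $k$ is periodic and discontinuous. In that case, round $\pi$ to a finite grid and control the error by monotonicity and $\int_Y|k(\cdot,p)-k(\cdot,p')|\,d\mu=|p-p'|$. Then approximate the finitely many functions $k(\cdot,p)$ in $L^1(Y)$ by continuous ones.

### 2.3. Comparison for the cell equation

Let $\nu_{\tau,y}$ and $\nu_y^0$ be probability measures on $\mathbb R$. Assume their first moments are integrable on each $(0,L)\times Y$ and on $Y$, respectively. We call $\nu$ a *measure-valued cell solution* with datum $\nu^0$ if
$$\int_0^\infty\!\!\int_Y\langle\nu,\eta\varphi_\tau+Q\cdot\nabla\varphi-e\varphi\rangle\,d\mu\,d\tau+\int_Y\langle\nu^0,\eta\rangle\varphi(0)\,d\mu\ge0\tag{9}$$
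for all entropy triples and all $0\le\varphi\in C_c^1([0,\infty)\times Y)$.

**Lemma 5.** *For such $\nu$, every $v_0\in L^\infty(Y)$ and a.e. $\tau$,*
$$\int_Y\langle\nu_{\tau,y},(\lambda-S_\tau v_0)_\pm\rangle\,d\mu\le\int_Y\langle\nu^0_y,(\lambda-v_0)_\pm\rangle\,d\mu.$$

*Proof.* This is the Kruzhkov–DiPerna argument [Di]. In (9) take $\varphi=\int\zeta(\tau,z)h(y-z)\,dz$, with $\zeta\ge0$ smooth and $0\le h\in C(Y)$. It follows that, for a.e. $y$, the family $\nu_{\tau,y+z}$ satisfies the same inequalities on $\mathbb R^d$. Fix such a $y$ and put $v(\tau,z)=(S_\tau v_0)(y+z)$.

Double the variables with $\phi(\tau,z)\rho_\delta(z-z')\tilde\rho_\delta(\tau'-\tau)$, where the time mollifier is supported in $(0,\delta)$. For the sign $+$, the terms containing no derivative of $\phi$ add up to $\phi\tilde\rho_\delta$ times
$$\operatorname{div}_{z'}\Big(\big([A]_+(z',\lambda,c)-[A]_+(z,\lambda,c)\big)\rho_\delta\Big)+\mathsf H(\lambda-c)\big(D(z',c)-D(z,c)\big)\rho_\delta,$$
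evaluated at $c=v(\tau',z')$. Here $\mathsf H$ is the Heaviside function with $\mathsf H(0)=\frac12$.

The second term contributes $o(1)$, by continuity of $D$. The first is Lipschitz in $c$ with constant $C\delta^{-d}$, uniformly in $\lambda$. Replacing $c$ by $v(\tau,z)$ therefore costs $o(1)$, and then its integral in $z'$ vanishes. Hence
$$\partial_\tau\langle\nu,(\lambda-v)_+\rangle+\operatorname{div}_z\langle\nu,[A]_+(z,\lambda,v)\rangle\le0,$$
with initial value $\langle\nu^0,(\lambda-v_0)_+\rangle$. Integrate over $y$. The flux term disappears by invariance of $\mu$. The other sign is symmetric. ∎

## 3. A uniqueness criterion without Itô terms

In this section $\bar A,\bar r,\bar\sigma$ are Lipschitz functions of $p$ alone. Let $u_0\in L^\infty(\mathbb R^d)$, and let $M\ge1$ be an integer with $M\ge\|u_0\|_\infty$.

A *flow solution* is a predictable family of probability measures $\gamma_{t,x}$, supported in $[\psi_{-M}(t),\psi_M(t)]$, such that for all rational $\alpha$ and both signs
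$$d\langle\gamma,(p-\psi_\alpha)_\pm\rangle+\operatorname{div}\langle\gamma,[\bar A]_\pm\rangle\,dt\le\langle\gamma,[\bar r]_\pm\rangle\,dt+\langle\gamma,[\bar\sigma]_\pm\rangle\cdot dW.\tag{10}$$
The brackets are evaluated at $(p,\psi_\alpha)$, and the initial value is $(u_0-\alpha)_\pm$.

**Proposition 6.** *There is exactly one flow solution, and it has the form $\delta_{\bar u}$. The function $\bar u$ is the strong limit of the entropy solutions obtained by mollifying $\bar A$, and so satisfies the usual entropy inequalities. If $\bar A'$ is locally Lipschitz, $\bar u$ is the solution of Section 2.1.*

This $\bar u$ is what we mean by the entropy solution of (3).

*Proof.* We discretize Perthame's functional $F(1-F)$ [Pe] along the flow (4). Let $\gamma$ be a flow solution. Let $F$ be the mollification in $x$, at scale $\delta$, of $\gamma_{t,x}((p,\infty))$. Fix $x$ for the moment.

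Let $\alpha_i=-M+2Mi/N$ for $0\le i\le N$. For $i<N$, set
$$I_i=(\psi_{\alpha_i},\psi_{\alpha_{i+1}}),\qquad J_i=\psi_{\alpha_{i+1}}-\psi_{\alpha_i},\qquad\theta_i=\int_{I_i}F\,dp,\qquad s_i=\theta_i/J_i.$$
Each $J_i$ solves a linear equation with bounded coefficients. Hence $J_i>0$ and $\mathbb EJ_i^2\le CN^{-2}$. Since $F$ is nonincreasing in $p$,
$$1\ge s_0\ge\dots\ge s_{N-1}\ge0.\tag{11}$$

Test (10), with the sign $+$ and $\alpha=\alpha_i$, against $\zeta(t)\rho_\delta(x-\cdot)$. It becomes an equality, for a.e. $t$, after subtracting $dm_i$ from the right side. Here $m_i$ is adapted, nondecreasing and right-continuous, with $m_i(0-)=0$.

Clearly $m_N=0$. Also $m_0=0$, because on the support of $\gamma$ the sum $(p-\psi_{-M})_++(p-\psi_M)_-$ equals $\psi_M-\psi_{-M}$, for which equality holds.

Thus $\theta_i$ has a càdlàg version with
$$d\theta_i=\int_{I_i}(\bar r'F-\bar A'\cdot\nabla F)\,dp\,dt+\int_{I_i}\bar\sigma'F\,dp\cdot dW+dm_{i+1}-dm_i,$$
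$$dJ_i=\int_{I_i}\bar r'\,dp\,dt+\int_{I_i}\bar\sigma'\,dp\cdot dW.$$
These versions and their left limits satisfy (11) at all times.

The function $H(\theta,J)=\theta-\theta^2/J$ is concave on $\{J>0\}$. Its derivatives are $H_\theta=1-2s$ and $H_J=s^2$, where $s=\theta/J$. Apply Itô's formula to $\sum_iH(\theta_i,J_i)$. By concavity, the second-order terms and the jump corrections are nonpositive. By (11), the measures contribute
$$\sum_{i=0}^{N-1}(1-2s_i(t-))(dm_{i+1}-dm_i)=2\sum_{i=1}^{N-1}(s_i-s_{i-1})(t-)\,dm_i\le0.$$
The stochastic integrals are martingales, since their integrands are bounded by $C(\psi_M-\psi_{-M})$.

Let $F_N=s_i$ on $I_i$. With all $p$-integrals taken over $(\psi_{-M},\psi_M)$, we obtain for a.e. $t$
$$\mathbb E\int F_N(1-F_N)\,dp\,\Big|_{0-}^{t}\le\mathbb E\int_0^t\!\!\int\Big((1-2F_N)(\bar r'F-\bar A'\cdot\nabla F)+\bar r'F_N^2\Big)dp\,dt'.$$
Monotonicity gives $\int|F_N-F|\,dp\le\max_iJ_i$, and $\mathbb E\max_iJ_i^2\le C/N$. Since $|\nabla F|\le C/\delta$, we may let $N\to\infty$. With $K=F(1-F)$, this gives
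$$\mathbb E\int K(t)\,dp\le\int K(0-)\,dp+\mathbb E\int_0^t\!\!\int(\bar r'K-\bar A'\cdot\nabla K)\,dp\,dt'.$$

Integrate against $w(x)$, use $|\nabla w|\le Cw$, and apply Gronwall's lemma:
$$\mathbb E\iint K(t)\,w\,dp\,dx\le e^{Ct}\iint K(0-)\,w\,dp\,dx.$$
The constant is independent of $\delta$. The right side tends to $0$ with $\delta$, because $F(0-)$ mollifies $\mathbf 1_{p<u_0}$. So $\gamma((p,\infty))\in\{0,1\}$ a.e., and $\gamma$ is a Dirac mass. The average of two flow solutions is a flow solution, so uniqueness follows.

For existence, let $u_n$ be the entropy solutions with mollified fluxes $\bar A_n\to\bar A$. Each $\psi_\alpha$ solves the same equations. By (8) and comparison, every Young measure generated by $(u_n)$ is a flow solution. It is therefore $\delta_{\bar u}$, and $u_n\to\bar u$ strongly. If $\bar A'$ is locally Lipschitz, we may take $\bar A_n=\bar A$. ∎

## 4. Reference solutions

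Let $v_\alpha^\varepsilon$ solve the equation in (1) with datum $k(x/\varepsilon,\alpha)$.

**Proposition 7.** *Under (N1) or (N2), for all $\alpha$ and $q<\infty$,*
$$\sup_{\varepsilon\le1,\ t\le T}\mathbb E\int_{|x|<R}|v_\alpha^\varepsilon|^q\,dx<\infty,\qquad v_\alpha^\varepsilon-k(x/\varepsilon,\psi_\alpha)\to0\ \text{ in }L^q(\mathcal O).$$

The proof uses Panov's compactness theorem [P1], in the following form. Put $s_{a,b}(u)=a\vee(u\wedge b)$.

> Let $\varphi(X,u)$ be a continuous vector field, with $X$ in an open subset of a Euclidean space. Suppose that, for a.e. $X$ and all $\zeta\neq0$, the function $\zeta\cdot\varphi(X,\cdot)$ is constant on no interval. If $(u_n)$ is bounded in $L^\infty$ and $\operatorname{div}\varphi(X,s_{a,b}(u_n))$ is precompact in $H^{-1}_{\rm loc}$ for all $a<b$, then $(u_n)$ is precompact in $L^1_{\rm loc}$.

We also use Murat's lemma (see [Ta]). A sequence bounded in $W^{-1,\infty}$ is precompact in $H^{-1}_{\rm loc}$ if it is the sum of a locally bounded sequence of measures and an $H^{-1}_{\rm loc}$-precompact sequence.

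*Proof.* Under (N1) the claim is immediate, so assume (N2). By uniqueness, $v_\alpha^\varepsilon(t,x)=Z^\varepsilon(t,x/\varepsilon)$, where $Z^\varepsilon$ solves the equation on the torus $Y$ with flux $\varepsilon^{-1}A$.

*Step 1: moments.* The function $\chi=\mathbf 1_{\xi<Z^\varepsilon}$ satisfies, for some measure $m\ge0$,
$$\partial_t\chi+\varepsilon^{-1}\operatorname{div}_{y,\xi}\big((A_u,-D)\chi\big)=\delta_{\xi=Z^\varepsilon}(r+\sigma\cdot\dot W)+\partial_\xi\big(m-\tfrac12|\sigma|^2\delta_{\xi=Z^\varepsilon}\big).$$
For $\xi\ge k(y,p_0)$, let $\pi(y,\xi)$ be the inverse of $p\mapsto k(y,p)$. The equilibrium equation $A_u\cdot\nabla k+D=0$ gives $A_u\cdot\nabla_y\pi-D\pi_\xi=0$. So the stiff term vanishes against functions of $\pi$.

For $q\ge3$, test with $\varphi=(\pi-p_0)^{q-1}$, extended by zero. This is justified by cutting off in $\pi$ and using the moments at fixed $\varepsilon$. Put $E(y,u)=\int_{-\infty}^u\varphi\,d\xi$. Since $\varphi_\xi\ge0$,
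$$\mathbb E\int_YE(y,Z^\varepsilon)\Big|_0^t\le\mathbb E\int_0^t\!\!\int_Y\big(\varphi r+\tfrac12\varphi_\xi|\sigma|^2\big)(y,Z^\varepsilon)\le C\,\mathbb E\int_0^t\!\!\int_Y\big(1+E(y,Z^\varepsilon)\big).$$
Also $E\ge cu_+^q-C$. Gronwall's lemma, with the same argument for the negative part, gives the moment bound on every bounded time interval.

*Step 2: tightness on the fast scale.* Fix a sequence $\varepsilon_n\to0$. Choose $t$ uniformly in $(0,T)$, independently of $\omega$, and put $Z_n(\tau,y)=Z^{\varepsilon_n}(t+\varepsilon_n\tau,y)$. For each entropy triple, (7) gives
$$\partial_\tau\eta(Z_n)+\operatorname{div}_yQ(y,Z_n)+e(y,Z_n)=\partial_\tau N_n-m_n,\qquad m_n\ge0.\tag{12}$$
Here $N_n$ is the integral of the right side of (7) over $(t,t+\varepsilon_n\tau)$. By Step 1, $\mathbb E\|N_n\|^2_{L^2((0,L)\times Y)}\le C_L\varepsilon_n$. Testing (12) with functions of $\tau$ bounds the expected mass of $m_n$ on compact sets.

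We claim that the laws of $Z_n$ are tight in $L^1_{\rm loc}((0,\infty)\times Y)$. Consider the countably many triples in which $\vartheta$ is a standard mollifier with rational centre and width. Given $\kappa>0$, Chebyshev's inequality gives events $E_n$ of probability greater than $1-\kappa$ with the following property. For each such triple and each set in a compact exhaustion, the quantities
$$\|Z_n\|_{L^2},\qquad\varepsilon_n^{-1/2}\|N_n\|_{L^2},\qquad\text{the mass of }m_n$$
are bounded on $E_n$ independently of $n$. A single law is tight, so we may also arrange that each set $Z_n(E_n)$ is precompact.

It remains to show that any sequence of samples $\hat Z_n\in Z_n(E_n)$, with $n\to\infty$, is precompact. For $a<b$, the field
$$\big(s_{a,b}(u)-a,\ A(y,s_{a,b}(u))-A(y,a)\big)$$
is a uniform limit of differences of our pairs $(\eta,Q)$, and these differences are bounded. By (12) and Murat's lemma, their divergences along $\hat Z_n$ are precompact in $H^{-1}_{\rm loc}$. This property passes to uniform limits. Panov's theorem now applies to every truncation of $\hat Z_n$, and the $L^2$ bound removes the truncation. The claim follows.

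*Step 3: closeness to equilibrium.* Put $\Delta(v)=\|v-k(\cdot,\int_Yv)\|_{L^1(Y)}$. This functional is $2$-Lipschitz on $L^1(Y)$.

Let $Z$ be a limit in law of a subsequence of $Z_n$. By (12), it is almost surely an entropy solution of the deterministic cell equation for $\tau>0$. Apply Lemma 5 from a Lebesgue time $\tau_0$, with a bounded $v_0$ close to $Z(\tau_0)$ in $L^1$. Since $v_0$ relaxes, $\operatorname{ess\,lim}_{\tau\to\infty}\Delta(Z(\tau))=0$ almost surely.

On the other hand, for every $L\ge1$,
$$\mathbb E\int_L^{L+1}1\wedge\Delta(Z_n(\tau))\,d\tau=\frac1T\,\mathbb E\int_0^T1\wedge\Delta(Z^{\varepsilon_n}(t))\,dt+O(\varepsilon_nL).$$
Let $n\to\infty$ and then $L\to\infty$. It follows that $\Delta(Z^\varepsilon)\to0$ in measure on $\Omega\times(0,T)$. By Step 1, the convergence also holds in $L^2$.

*Step 4: the mean.* The mean $p^\varepsilon=\int_YZ^\varepsilon$ satisfies
$$dp^\varepsilon=\int_Yr(y,Z^\varepsilon)\,d\mu\,dt+\int_Y\sigma(y,Z^\varepsilon)\,d\mu\cdot dW,\qquad p^\varepsilon(0)=\alpha.$$
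Its coefficients differ from $\bar r(p^\varepsilon)$ and $\bar\sigma(p^\varepsilon)$ by at most $C\Delta(Z^\varepsilon)$. Gronwall's lemma gives $\sup_{t\le T}\mathbb E|p^\varepsilon-\psi_\alpha|^2\to0$. Finally,
$$\|Z^\varepsilon-k(\cdot,\psi_\alpha)\|_{L^1(Y)}\le\Delta(Z^\varepsilon)+|p^\varepsilon-\psi_\alpha|.$$
This proves convergence in $L^1$, and Step 1 upgrades it to every $L^q$. ∎

## 5. Proof of Theorem 1

Choose an integer $M\ge1$ with $k(y,-M)\le U_0\le k(y,M)$. By comparison, $v_{-M}^\varepsilon\le u^\varepsilon\le v_M^\varepsilon$. Proposition 7 then bounds all moments of $u^\varepsilon$. Let $\nu$ be the two-scale Young measure of a subsequence. It is supported in $[k(y,\psi_{-M}),k(y,\psi_M)]$.

**Step 1: local equilibrium.** Test (7) with $\varepsilon\phi(t,x)\varphi(x/\varepsilon)$ and pass to the limit. By separability, for a.e. $(\omega,t,x)$,
$$\int_Y\langle\nu_{t,x,y},Q\cdot\nabla\varphi-e\varphi\rangle\,d\mu\ge0\tag{13}$$
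for all triples and all $0\le\varphi\in C^1(Y)$. So $y\mapsto\nu_{t,x,y}$ is a measure-valued cell solution independent of $\tau$.

Fix such a point $(\omega,t,x)$. Following an idea of Panov [P3], consider the $s$-quantile $v_s(y)$ of $\nu_{t,x,y}$, for $0<s<1$. It is bounded, and it minimizes
$$\mathcal L_s(v)=\int_Y\big\langle\nu_{t,x,y},\,s(\lambda-v(y))_++(1-s)(\lambda-v(y))_-\big\rangle\,d\mu.$$
For each $y$, the pointwise minimizer is unique except for countably many $s$. By Fubini, $v_s$ is the unique minimizer of $\mathcal L_s$ for a.e. $s$.

Lemma 5 gives $\mathcal L_s(S_\tau v_s)\le\mathcal L_s(v_s)$. Hence $v_s$ is an equilibrium, and (H1) gives $v_s=k(\cdot,Pv_s)$.

Let $\gamma_{t,x,y}$ be the law of $Pv_s(y)$ when $s$ is uniform in $(0,1)$. It is predictable, $\mathcal I$-measurable in $y$, and supported in $[\psi_{-M},\psi_M]$. Its image under $k(y,\cdot)$ is $\nu$. Since $k$ is monotone, for $G\in\{\mathrm{id},A,r,\sigma\}$ and $\beta\in\mathbb R$,
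$$P\big\langle\nu,[G]_\pm(y,\cdot,k(y,\beta))\big\rangle=\big\langle\gamma,[\bar G]_\pm(y,\cdot,\beta)\big\rangle.\tag{14}$$

**Step 2: the initial layer.** Consider any two-scale Young measure of $(\tau,x)\mapsto u^\varepsilon(\varepsilon\tau,x)$. Test (7) with $\phi(x)\varphi(t/\varepsilon,x/\varepsilon)$. The right side of (7) and the term containing $\nabla\phi$ contribute $O(\sqrt\varepsilon)$ in $L^2(\Omega)$.

So for a.e. $(\omega,x)$, this Young measure satisfies (9) with datum $\delta_{U_0(x,y)}$. By Lemma 5 it is the Dirac mass at $S_\tau U_0(x,\cdot)$. In the same way, $v_\alpha^\varepsilon(\varepsilon\tau,x)$ generates the Dirac mass at $k(y,\alpha)$. Since both measures are Dirac masses, so is their joint Young measure.

**Step 3: the limit of the Kato inequality.** Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $h\ge0$ be a first integral. Test (8), for the pair $u^\varepsilon,v_\alpha^\varepsilon$, with
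$$\phi(t,x)\,h(x/\varepsilon)\,\zeta(t/\varepsilon-L).$$
By Step 2, the term containing $\zeta'$ tends to
$$\int\zeta'(\tau-L)\int_{\mathbb R^d}\int_Y\big(S_\tau U_0(x,\cdot)-k(\cdot,\alpha)\big)_\pm\,\hat h\,\phi(0,x)\,d\mu\,dx\,d\tau.$$
The data relax, so as $L\to\infty$ this tends to $\iint(PU_0-\alpha)_\pm\hat h\,\phi(0,x)\,d\mu\,dx$.

In the other terms, Proposition 7 lets us replace $v_\alpha^\varepsilon$ by $k(x/\varepsilon,\psi_\alpha)$ and the cutoff by $1$. Section 2.2, identity (14) and the stochastic Fubini theorem then give
$$\int_Y\hat h(y)\Lambda(\omega,y)\,d\mu\ge0\quad\text{a.s.},$$
where $\Lambda(\omega,y)\ge0$ is the weak form of (10), tested with $\phi$, for $\gamma_{\cdot,\cdot,y}$ with flux $\bar A(y,\cdot)$ and datum $PU_0(\cdot,y)$.

The function $\Lambda$ lies in $L^2(\Omega\times Y)$ and is $\mathcal I$-measurable in $y$. By (H2), $\Lambda\ge0$ a.e. Using rational $\alpha$ and a countable dense set of $\phi$, we conclude that $\gamma_{\cdot,\cdot,y}$ is a flow solution for a.e. $y$.

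Proposition 6 gives $\gamma=\delta_{\bar u}$, and hence $\nu=\delta_U$. This does not depend on the subsequence. Statements (5), (6) and the weak convergence follow from Section 2.2 and the moment bounds. ∎

## 6. Relaxation along a measure-preserving flow

Let $\Phi_s$ be a continuous flow on $Y$ that preserves $\mu$; it need not be ergodic. Let $P$ be the conditional expectation onto its invariant sets. Regard $\Phi$ as a one-dimensional action, and let $S^\Phi_\tau$ be the cell semigroup of a scalar flux $B(y,u)$ satisfying the standing assumptions.

**Proposition 8.** *Let $k$ be continuous and satisfy (H1) for $S^\Phi$, except possibly its last sentence. Suppose $B(y,k(y,p))=b(p)$, where $b$ is nowhere affine. Then $S^\Phi_\tau v_0\to k(\cdot,Pv_0)$ in $L^1(Y)$ for every $v_0\in L^\infty(Y)$.*

*Proof.* We combine the rescaling of Chen and Frid [CF] with the div–curl lemma [Ta]. The solution $v=S^\Phi_\tau v_0$ stays between two equilibria, so it is bounded. Along the orbit of $y$, put
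$$\eta_p^\pm=(v-k(\cdot,p))_\pm,\qquad q_p^\pm=[B]_\pm(\cdot,v,k(\cdot,p)).$$
Kato's inequality gives $\partial_\tau\eta_p^\pm+\partial_sq_p^\pm=-m_p^y\le0$, with the same measure for both signs. The function $e_p(\tau)=\int_Y\eta_p^+\,d\mu$ is nonincreasing. By invariance of $\mu$,
$$\int_Ym_p^y\big([\tau_1,\tau_2]\times[-R,R]\big)\,d\mu=2R\big(e_p(\tau_1)-e_p(\tau_2)\big).$$

Rescale by $(\tau,s)=(nt,nx)$. For $t_1>0$, the rescaled dissipation on $[t_1,t_2]\times[-R,R]$ has mean $2R(e_p(nt_1)-e_p(nt_2))$, which tends to $0$. Choose a sequence $n\to\infty$ along which, for a.e. $y$ and all rational $p$, this dissipation tends to $0$ locally in $\{t>0\}$.

Fix such a $y$. By Birkhoff's theorem we may also assume that, weakly-$*$ in $x$,
$$v_0(\Phi_{nx}y)\rightharpoonup p_*:=Pv_0(y),\qquad k(\Phi_{nx}y,p)\rightharpoonup p\quad\text{for all }p.$$
Take any further subsequence along which the rescaled $v$, $B(\cdot,v)$, $\eta^\pm_p$, $q^\pm_p$ have weak-$*$ limits $\bar v$, $\bar j$, $\bar\eta_p^\pm$, $\bar q_p^\pm$ for all rational $p$. These limits are Lipschitz in $p$, by monotonicity of $k$, and the convergence extends to all $p$. They satisfy
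$$\bar\eta_p^+-\bar\eta_p^-=\bar v-p,\qquad\bar q_p^+-\bar q_p^-=\bar j-b(p),\qquad|\bar q_p^\pm|\le C\bar\eta_p^\pm.\tag{15}$$

For $p'\le p$, the fields $(\eta_p^+,q_p^+)$ and $(\eta_{p'}^-,q_{p'}^-)$ are never both nonzero. Murat's lemma and the div–curl lemma therefore give
$$\bar\eta_p^+\,\bar q_{p'}^-=\bar\eta_{p'}^-\,\bar q_p^+\qquad(p'\le p),$$
first for rational $p,p'$ and then for all of them.

Fix a typical point $(t,x)$ and consider the open interval $I=\{p:\bar\eta_p^+>0,\ \bar\eta_p^->0\}$. The last identity shows that all ratios $\bar q_p^\pm/\bar\eta_p^\pm$, $p\in I$, equal one number $c$. By (15), $\bar j-b(p)=c(\bar v-p)$ on $I$. Since $b$ is nowhere affine, $I$ is empty. Then (15) yields
$$\bar\eta_p^\pm=(\bar v-p)_\pm,\qquad\bar j=b(\bar v),\qquad\bar q_p^\pm=[b]_\pm(\bar v,p).$$

The dissipation vanishes in the limit, so $\partial_t(\bar v-p)_++\partial_x[b]_+(\bar v,p)=0$ for $t>0$ and all $p$. Differentiating in $p$ shows that $\chi=\mathbf 1_{p<\bar v}$ solves $\chi_t+b'(p)\chi_x=0$. Hence $\chi=\chi_0(x-tb'(p),p)$ for some $\chi_0$.

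In particular, $\bar v(t)$ converges strongly in $L^1_{\rm loc}$ as $t\downarrow0$. Passing to the limit in the weak form of the conservation law shows that its initial value is $p_*$. Therefore $\chi_0=\mathbf 1_{p<p_*}$ and $\bar v\equiv p_*$.

Thus $\bar\eta^\pm_{p_*}=0$ for every further subsequence. So the rescaled $|v-k(\cdot,p_*)|$ tends to $0$ in $L^1_{\rm loc}$ along the sequence first chosen. Integrating over $y$ gives
$$\int_1^2\|S^\Phi_{nt}v_0-k(\cdot,Pv_0)\|_{L^1(Y)}\,dt\to0.$$
Since $Pv_0$ is constant along orbits, $k(\cdot,Pv_0)$ is an equilibrium. The norm is therefore nonincreasing in time, and the claim follows. ∎

## 7. The two models

### Proof of Theorem 2

Define $\Phi_sy=y+X(s,y)$, where $\partial_sX=a(y+X)$ and $X(0,y)=0$. In the orbit coordinate $z$, this flow preserves Lebesgue measure and moves points by at most $\|a\|_\infty|s|$. Average $\int h(\Phi_s(y+z))\,d\mu$ over $z$ in a ball whose radius tends to infinity. This shows that $\Phi$ preserves $\mu$.

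For $h\in L^2(Y)$, the following are equivalent:

1. $h$ is $\mathcal I$-measurable;
2. $\int_Yh\,a\cdot\nabla\varphi\,d\mu=0$ for all $\varphi\in C^1(Y)$;
3. $a(y+z)\cdot\nabla_zh(y+z)=0$ in $\mathcal D'(\mathbb R^d)$ for a.e. $y$.

Indeed, 1 implies 2 by differentiating $\int h\,\varphi\circ\Phi_s\,d\mu$. The test functions in Lemma 5 show that 2 implies 3. Uniqueness for linear transport with a Lipschitz field shows that 3 implies 1.

*Hypothesis (H2).* Take a countable dense family of bounded nonnegative $\mathcal I$-measurable functions $\hat h$. The functions $\hat h(y_0+z)$ are first integrals in a periodic medium. By property 3 and the ergodic theorem, they are also first integrals for a.e. $y_0$ when $\mu$ is ergodic.

In the notation of [FKM], the equivalence identifies $\mathcal S$ with $L^2(Y,\mathcal I)$. Elements of $\mathcal S^\dagger$ are Besicovitch functions satisfying $a\cdot\nabla h=0$ on $\mathbb R^d$. Their nonnegative truncations are first integrals. So density of $\mathcal S^\dagger$ in $\mathcal S$ implies (H2).

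*Convergence for data that relax.* Take $k(y,p)=p$. Then (N1) holds and $\bar A=(Pa)f$. The last sentence of (H1) may fail, but it was used only in Step 1 of Section 5. We replace that step by setting $\gamma=P\nu$.

Here $e=0$, so adding constants to $\varphi$ turns (13) into an equality for all $\varphi$. By the equivalence above, $h=\langle\nu,[f]_\pm(\cdot,\beta)\rangle$ is $\mathcal I$-measurable. Thus $P(ah)=(Pa)(Ph)$, which is (14) for $G=A$. For the other $G$, (14) is immediate.

Steps 2 and 3 now give $P\nu=\delta_{\bar u}$. Since $\bar u$ is $\mathcal I$-measurable, $\int_Y\langle\nu,|\lambda-\bar u|\rangle\,d\mu=0$. So $\nu=\delta_{\bar u}$, and (5) holds whenever the data relax.

*Relaxation.* Let $v=S_\tau^\Phi v_0$ with scalar flux $B=f$. Test its one-dimensional entropy inequalities with $\zeta(s)\varphi(\tau,\Phi_sy)$ and integrate over $y$. The term with $\zeta'$ vanishes. Since $\partial_s(\varphi\circ\Phi_s)=(a\cdot\nabla\varphi)\circ\Phi_s$, the result is (9) for $\delta_v$ and the flux $a(y)f(u)$. Lemma 5 gives
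$$S_\tau=S_\tau^\Phi.\tag{16}$$
Bounded invariant functions are therefore equilibria, which proves (b). Proposition 8 with $b=f$ proves (a). ∎

### Proof of Theorem 3

The cell equation is one-dimensional, with flux $B=f_1(u)-V(y)$.

**(a) and (b).** For an equilibrium $v$, the function $f_1(v)-V$ is invariant, hence constant by ergodicity. This gives (H1) for the stated $k$. Moreover $B(y,k(y,p))=\bar f_1(p)$. By Proposition 8, all data relax when $\bar f_1$ is nowhere affine. Prepared data relax trivially.

In case (a), Itô's formula shows, as in [FKM], that $g(\bar f_1(\alpha)+\kappa W+V(x_1/\varepsilon))$ is a classical solution. Its mean $\bar g(\bar f_1(\alpha)+\kappa W)$ solves (4). So (N1) holds.

In case (b), $k_p=g'(\bar f_1(p)+V)/\bar g'(\bar f_1(p))$ is bounded above and away from zero, and $f_1$ is nowhere affine. So (N2) holds. If $f_1''>0$, then $g$ and $\bar g$ are strictly concave, so $\bar f_1$ is nowhere affine.

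**(c).** Normalize so that $\min f_1=f_1(u_*)=0$ and $\min V=V(0)=0$. Let $g_-\le g_+$ be the two branches of $f_1^{-1}$.

An equilibrium satisfies $f_1(v)=c+V$ for a constant $c\ge0$. Kruzhkov's inequality at level $u_*$ gives $\partial_y\operatorname{sgn}(v-u_*)\le0$ on $\{c+V>0\}$. The equilibria are therefore exactly
$$g_\pm(c+V)\quad(c>0),\qquad g_+(V)\mathbf 1_{(0,s)}+g_-(V)\mathbf 1_{(s,1)}\quad(0\le s\le1).$$
They form an ordered family whose means run bijectively through $\mathbb R$. Parametrizing the family by its mean defines $k$ and gives (H1). For large $|u|$, $|f_1'|$ is bounded above and away from zero, which gives the condition on $k_p$ in (N2). Also $f_1$ is nowhere affine.

It remains to prove relaxation (compare [AS]). The orbit of $v_0$ stays between two equilibria. So we may modify $f_1$ outside a compact interval to make it superlinear, keeping $f_1''>0$. With $p=\int v_0$, we have $S_\tau v_0=p+h_y$, where $h$ is a periodic viscosity solution of
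$$h_\tau+f_1(p+h_y)-V(y)=0.$$
Indeed, both are vanishing viscosity limits.

Fathi's theorem [Fa] applies to a smooth superlinear Hamiltonian with positive definite momentum Hessian on a compact connected manifold. It states that $h(\tau)+c\tau$ converges uniformly, for some constant $c$. The functions $h(\tau)$, $\tau\ge1$, are uniformly semiconcave, so $h_y$ converges in $L^1$. The limit of $S_\tau v_0$ is a fixed point of the semigroup with mean $p$, hence equals $k(\cdot,p)$. So (N2) holds.

In all three cases Theorem 1 applies. ∎

## 8. Sharpness

*Proof of Proposition 4.* If $U_0=v_0(y)$, then $u^\varepsilon=(S_{t/\varepsilon}v_0)(x/\varepsilon)$ and $U=k(\cdot,Pv_0)$. Approximating $U$ by continuous functions, (5) would imply
$$\int_0^T\|S_{t/\varepsilon}v_0-U\|_{L^1(Y)}\,dt\to0.$$
We give a $v_0$ for which this fails.

(i) Let $f$ have constant slope $c$ on an interval. Choose a continuous $v_0$ with values in that interval that is not $\Phi$-invariant. By (16), $S_\tau v_0=v_0\circ\Phi_{-c\tau}$. Its distance to $Pv_0$ is a positive constant.

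(ii) Here $\bar g$ has constant slope $\ell>0$ on a compact interval $I$. Put $\Theta(y,j)=\int_0^yg'(j+V(y'))\,dy'$. For $j\in I$ we have $\Theta(y+1,j)=\Theta(y,j)+\ell$, so $\Theta_j$ is bounded.

Let $h:\mathbb R\to I$ be smooth, nonconstant and $\ell$-periodic, with $\|h'\|_\infty\|\Theta_j\|_\infty<1$. The equation $j=h(\tau-\Theta(y,j))$ defines a $C^1$ function $j(\tau,y)$, which is $\ell$-periodic in $\tau$ and $1$-periodic in $y$. Differentiation gives $g'(j+V)j_\tau+j_y=0$ and $j_\tau\not\equiv0$. So $v=g(j+V)$ is a nonstationary, time-periodic, classical solution of the cell equation. Take $v_0=v(0,\cdot)$. ∎

Three further examples show the role of the other hypotheses.

1. **Nonlinearity of $f_1$ does not replace that of $\bar f_1$.** Take $g(s)=s+\frac12\sin s$ and $V=j_0\sin2\pi y$, where $j_0$ is a zero of the Bessel function $J_0$. Then $f_1$ is analytic and nowhere affine, but $\bar g(s)=s$. By Proposition 4, oscillations persist.

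2. **Non-tangent noise needs nonlinearity, even for prepared data.** Take $d=1$, $A=u$, $r=0$, $\sigma=\cos2\pi y$ and $U_0=0$. Then $\bar u=0$, but $u^\varepsilon=\int_0^t\cos\big(2\pi(x-t+s)/\varepsilon\big)\,dW_s$ satisfies $\mathbb E|u^\varepsilon|^2\to t/2$.

3. **(H2) cannot be dropped for a fixed nonperiodic medium.** Take $a(z)=(\sin z_2,(1+z_1^2)^{-1/4})$, $f(u)=u$, $U_0=\sin x_1$ and no noise. Then $Pa=(\sin y_2,0)$, so $U=\sin(x_1-t\sin y_2)$. However, characteristics conserve $\cos z_2+\int_0^{z_1}(1+s^2)^{-1/4}ds$. On compact sets, $x_1$ therefore moves by $O(\sqrt\varepsilon)$, and $u^\varepsilon\to\sin x_1$.
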